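\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{{\bar\ell}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Gravitating Likes Attract, Except at Close Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beig, Gibbons and Schoen showed that mirror-symmetric bodies with
opposite spins cannot be in stationary equilibrium. In $3+1$ dimensions
we remove both the symmetry and the condition on the spins, when the
field outside the bodies is weak and the bodies are separated by a cone
of half-angle $45^\circ$. The null energy condition suffices, and the
internal fields may be arbitrarily strong. For weakly gravitating matter
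with uniformly timelike Komar current a separating plane is enough. The
last condition is sharp. We construct regular solutions of the full
Einstein equations in which two identical co-rotating discs, obeying the
dominant and strong energy conditions and separated by a totally
geodesic vacuum plane, are held apart by their spin-spin repulsion.
\end{abstract}
\maketitle

\section{Introduction}

Our title responds to that of Beig, Gibbons and Schoen \cite{BGS}.
Extending \cite{BSc}, they proved that an asymptotically flat stationary
spacetime obeying the dominant energy condition is flat if its space of
Killing orbits contains a closed, non-compact, totally geodesic
hypersurface which lies in vacuum and on which the twist two-form pulls
back to zero. The model case is a pair of mirror-image bodies with
opposite spins. Both hypotheses on the hypersurface are equalities, which
a small change in either body will in general destroy. The second one
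also leaves out like spins, for which the spin-spin force \cite{WA} works
against the attraction.

For vacuum black holes like spins have since been dealt with. Following
the two-horizon result of \cite{NH}, Han, Khuri, Weinstein and Xiong
\cite{HKWX} excluded any number of horizons greater than one in
axisymmetry. Huang, Li, Li and Zhu \cite{HLLZ} have done so for
non-degenerate horizons without axisymmetry. These arguments use the
vacuum equations all the way to the horizons.

For material bodies, where the question of spin-spin balance was taken up
by Pfister and Schedel \cite{PS}, much less is known (see \cite{B}).
There are static equilibria in which no plane separates the bodies
\cite{AS}, and none in which each body has its own photon sphere
\cite{CG}. The balanced pairs of uncharged spinning objects known to us
either have naked singularities \cite{DH}, or are numerical solutions in
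which a matter field fills the space between the objects, as in
\cite{LHR}.

We shall show that for matter the answer depends on the separation.
{\bf Theorem \ref{strong}} excludes equilibrium, with no symmetry and for
arbitrary spins, when the exterior field is weak and of the order of the
masses, and a cone condition holds. For bodies contained in balls of
radii $R_\pm$ that condition says that the centres are more than
$\sqrt2\,(R_++R_-)$ apart. The bodies need only obey the null energy
condition, and may contain ergoregions and black holes.
{\bf Theorem \ref{weak}} treats fields which are weak inside the bodies
too. It is uniform in the mass ratio, and replaces the cone by a plane if
the Komar current is uniformly timelike.

{\bf Theorem \ref{exist}} shows that some such condition is needed: two
co-rotating discs obeying all the usual energy conditions can balance.
They satisfy every hypothesis of \cite{BGS} except the one on the twist,
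which therefore cannot simply be dropped. To our knowledge they are the
first regular bodies shown to be held apart, across a vacuum, by spin.

We work in $3+1$ dimensions. Since our non-existence theorems need a weak
exterior field, they do not supersede \cite{BGS} for strongly interacting
mirror pairs with opposite spins. As in \cite{BGS}, matter is described
by its energy-momentum tensor, and no equation of state is imposed.

\section{Linearized Considerations}

We use geometrical units, write $\eta$ for the Minkowski metric of
signature $(-+++)$, and put $x=(x_\perp,z)\in\R^3$. The bodies lie in
compact convex sets $K_+$ and $K_-$, each of which may hold several of
them. We always assume that a horizontal plane separates these sets, so
that $X=x-y$ has $X_z>0$ for all $x\in K_+$ and $y\in K_-$. The
{\it cone condition} is the stronger requirement
\begin{equation}\label{cone}
X_z>|X_\perp|\qquad\text{for all }x\in K_+,\ y\in K_- .
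\end{equation}
In Sections 2--4 the positive constants $C,c$, and those implied by
$O(\cdot)$, depend only on $K_\pm$ and, where it occurs, on $\lambda$.
The number $\eps$ is smaller than a constant of the same kind.

Let $\theta^{\mu\nu}$ be a time-independent symmetric $C^1$ tensor
supported in $K_+\cup K_-$. Its indices are moved with $\eta$. In
linearized gravity the attraction between its two parts is
\begin{equation}\label{force}
F=\int_{K_+}\!\int_{K_-}\bigl[2\theta^{\mu\nu}(x)\theta_{\mu\nu}(y)
-\theta^\mu{}_\mu(x)\,\theta^\nu{}_\nu(y)\bigr]\frac{X_z}{|X|^3}\,dy\,dx .
\end{equation}
The standard energy conditions give the integrand no sign, and to make
progress one must use conservation. We assume this in the approximate
form
\begin{equation}\label{cons}
|\partial_j\theta^{\mu j}|\le C\eps|\theta|
\end{equation}
and put
\[
N_\pm=\int_{K_\pm}|\theta|,\qquad \mu=\theta^{00}+\theta^{ii},\qquad
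j^i=\theta^{0i}.
\]
Integration by parts gives the virial relation
\begin{equation}\label{virial}
\int_{K_\pm}\theta^{\nu i}=-\int_{K_\pm}x^i\,\partial_j\theta^{\nu j}
=O(\eps N_\pm).
\end{equation}

For an angle $\alpha$ let $e=(\cos\alpha,\sin\alpha,0)$ and
$n=(-\sin\alpha,\cos\alpha,0)$, and define
\[
\ell=\partial_t+n,\qquad \lb=\partial_t-n,\qquad
k=(X_z+i\,e\cdot X)^{-2}.
\]

\begin{lem}\label{kernel}
Up to errors $O(\eps N_+N_-)$,
\begin{align}
F&=\int_{K_+}\!\int_{K_-}\bigl[\mu(x)\mu(y)-4j(x)\cdot j(y)\bigr]
\frac{X_z}{|X|^3}\,dy\,dx\label{ampere}\\
&=\frac1{2\pi}\int_0^{2\pi}\!\int_{K_+}\!\int_{K_-}
\theta_{\ell\ell}(x)\,\theta_{\lb\lb}(y)\,\re k\;dy\,dx\,d\alpha .
\label{rays}
\end{align}
\end{lem}

\noindent{\bf Proof:} For $X_z>0$ we have Whittaker's integral
$|X|^{-1}=\frac1{2\pi}\int_0^{2\pi}(X_z+ie\cdot X)^{-1}d\alpha$.
Differentiating it shows that $X_z/|X|^3$ is the average of $k$ over
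$\alpha$.

Fix $\alpha$ and let $\kappa=\partial_z+ie$. Then $\kappa_jk$ is a
gradient in $x$, and also in $y$. By (\ref{cons}), a term in which either
factor $\theta$ is contracted with $\kappa$ therefore contributes
$O(\eps N_+N_-)$ when integrated against $k$. Now
\[
\eta^{-1}=\tfrac12(\kappa\otimes\bar\kappa+\bar\kappa\otimes\kappa)
-\tfrac12(\ell\otimes\lb+\lb\otimes\ell),
\]
and the inverse Euclidean metric is
$\frac12(\kappa\otimes\bar\kappa+\bar\kappa\otimes\kappa)+n\otimes n$.
Moreover $\theta_{\ell\ell}$ and $\theta_{\lb\lb}$ equal
$\theta^{00}+\theta_{nn}\mp2j_n$. After the terms containing $\kappa$ are
discarded, the brackets in (\ref{force}) and (\ref{ampere}) both become
\[
\tfrac12\bigl[\theta_{\ell\ell}(x)\theta_{\lb\lb}(y)
+\theta_{\lb\lb}(x)\theta_{\ell\ell}(y)\bigr].
\]
The shift $\alpha\to\alpha+\pi$ exchanges these two terms and conjugates
$k$. This gives (\ref{rays}). \qed

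\medskip
The algebra is the familiar reduction of graviton exchange to two
polarizations \cite{F}, applied to the complex wave vector $\kappa$. Its
use here is that the plane transverse to $\kappa$ is Lorentzian, so that
the two amplitudes are null energies. Note that $\re k>0$ precisely when
$|e\cdot X|<X_z$. This is the origin of (\ref{cone}).

\section{Weak fields}

For a metric $g=\eta+\gamma$ on $\R\times D$, $D\subset\R^3$, with
Killing vector $\xi=\partial_t$, put
\[
\|\gamma\|_D=\sup_D\sum_{i=0}^3(1+|x|)^{1+i}|\partial^i\gamma| .
\]
We write $8\pi T_{\mu\nu}$ for the Einstein tensor, and $m_\pm$ for the
Komar masses computed on surfaces enclosing $K_\pm$.

\subsection{The balance condition}

\begin{lem}\label{balance}
Let $g$ be a stationary $C^3$ metric with $\|g-\eta\|_{\R^3}\le\eps$
which is vacuum outside $K_+\cup K_-$. Then
$\theta^{\mu\nu}=\sqrt{-g}\,T^{\mu\nu}$ satisfies {\rm(\ref{cons})} and
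$|\theta|\le C\eps$, and
\begin{equation}\label{small}
|F|\le C\eps^2\min(N_+,N_-).
\end{equation}
The integrals of $\mu$, $\theta^{00}$, $\theta_{\ell\ell}$ and
$\theta_{\lb\lb}$ over $K_\pm$ all equal $m_\pm+O(\eps N_\pm)$.
\end{lem}

\noindent{\bf Proof:} The bound on $\theta$ is clear, and (\ref{cons})
follows from $\nabla_\nu T^{\mu\nu}=0$. The volume form of Komar's
integral gives $m_\pm=\int_{K_\pm}\mu+O(\eps N_\pm)$. The last assertion
then follows from (\ref{virial}).

The $z$-component of the conservation law reads
$\partial_j(\sqrt{-g}\,T^j{}_z)=\frac12\theta^{\mu\nu}\partial_z
\gamma_{\mu\nu}$. Hence, exactly,
\begin{equation}\label{exact}
\int_{K_+}\theta^{\mu\nu}\partial_z\gamma_{\mu\nu}=0 .
\end{equation}
Let $\bar\theta_{\mu\nu}=\theta_{\mu\nu}-\frac12\eta_{\mu\nu}
\theta^\rho{}_\rho$ and
$W_\nu=\partial^\mu\gamma_{\mu\nu}-\frac12\partial_\nu\gamma^\rho{}_\rho$.
The Einstein equations give
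\[
-\tfrac12\Delta\gamma_{\mu\nu}+\partial_{(\mu}W_{\nu)}
=8\pi\bar\theta_{\mu\nu}+O\bigl(\eps^2(1+|x|)^{-4}\bigr).
\]
Let $\mathcal N$ denote convolution with $|x|^{-1}$. Since $\gamma$
decays, we may invert the Laplacian and differentiate. On $K_+$ we find
\[
\partial_z\gamma_{\mu\nu}=4\,\partial_z\mathcal N\bar\theta_{\mu\nu}
+\partial_{(\mu}Y_{\nu)}+O(\eps^2),\qquad
Y_\nu=-\tfrac1{2\pi}\mathcal N\partial_zW_\nu=O(\eps).
\]
Insert this in (\ref{exact}). By (\ref{cons}) the term in $Y$ contributes
$O(\eps^2N_+)$. In the first term, the double integral over
$K_+\times K_+$ vanishes because its integrand is odd under
$x\leftrightarrow y$, and that over $K_+\times K_-$ equals $-2F$. Thus
$F=O(\eps^2N_+)$. The same argument applies to $K_-$. \qed

\subsection{Non-existence}
Let $u$ be the unit vector along $\xi$. Consider the condition
\begin{equation}\label{komar}
|\Ric(u,v)|\le\lambda\,\Ric(u,u)\qquad
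\text{for all unit vectors }v\perp u .
\end{equation}
For $\lambda<1$ it says that the Komar current $R^\mu{}_\nu\xi^\nu$ is
uniformly timelike where it is non-zero, and carries positive mass. It
holds with $\lambda=2V/(1+V^2)$ for perfect fluids of non-negative
density and pressure, and for collisionless matter, if speeds relative to
$u$ are at most $V<1$. For static matter it follows from the strong
energy condition.

\begin{thm}\label{weak}
Let $g$ be as in Lemma \ref{balance} and obey the dominant energy
condition. Assume either the cone condition {\rm(\ref{cone})}, or
{\rm(\ref{komar})} for some $\lambda\in(0,1)$. If both $K_+$ and $K_-$
contain matter, then
\[
0<m_++m_-\le C\eps^2 .
\]
In particular, for any $A\ge1$, there is no such equilibrium with
$\eps\le A(m_++m_-)$ and $\eps<1/(CA)$.
\end{thm}

\noindent{\bf Remark:} The inequality $\eps\le A(m_++m_-)$ says that the
field is of the order of the mass which produces it. It holds, for some
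$A$, along any family of solutions which leaves Minkowski space
differentiably in the above norm with non-zero first-order mass.

\medskip
\noindent{\bf Proof:} The dominant energy condition gives
$|\theta|\le C\theta^{00}$. So $cN_\pm\le m_\pm\le CN_\pm$ by Lemma
\ref{balance}.

Assume (\ref{cone}), so that $\re k\ge c$. The vectors $\ell,\lb$ are
within $O(\eps)$ of $g$-null vectors. Hence $\theta_{\ell\ell}$ and
$\theta_{\lb\lb}$ become non-negative on adding $C\eps|\theta|$, and
(\ref{rays}) gives
\begin{equation}\label{lower}
F\ge c\,m_+m_--C\eps N_+N_- .
\end{equation}
Assume instead (\ref{komar}). Then $2|j|\le\lambda\hat\mu$, where
$\hat\mu=\mu+C\eps|\theta|$. The bracket in (\ref{ampere}) is at least
$(1-\lambda^2)\hat\mu(x)\hat\mu(y)-C\eps|\theta(x)||\theta(y)|$, and
(\ref{lower}) follows again.

In both cases (\ref{small}) yields $m_+m_-\le C\eps^2\min(m_+,m_-)$.
\qed

\section{Strong internal fields}

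We now allow anything to happen inside $K_\pm$. Let
$E=\R^3\setminus(K_+\cup K_-)$. By a {\it two-body spacetime} we mean a
smooth globally hyperbolic spacetime $(M,g)$ with a complete Killing
vector $\xi$, such that the following hold.
\begin{itemize}
\item[(a)] $M$ contains $\R\times E$ as an open vacuum region, on which
$\xi=\partial_t$.
\item[(b)] The rest of $M$ is a disjoint union $M_+\cup M_-$. If $Q$ is a
compact convex set which contains $K_\pm$ in its interior and misses
$K_\mp$, then $M_Q=M_\pm\cup(\R\times(Q\setminus K_\pm))$ is closed in
$M$, with boundary $\R\times\partial Q$.
\end{itemize}
Nothing is assumed about the topology or size of $M_\pm$, or about the
causal character of $\xi$ there. If black holes are present, $M$ is the
domain of outer communication.

\begin{thm}\label{strong}
Let $K_\pm$ satisfy the cone condition. In a two-body spacetime which
obeys the null energy condition and has $\|g-\eta\|_E\le\eps$,
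\[
m_+m_-\le C\eps^3 .
\]
In particular, for any $A\ge1$, there is no such spacetime with
$m_\pm\ge\eps/A$ and $\eps<1/(CA^2)$.
\end{thm}

\noindent{\bf Remarks:} No multipole expansion is involved. The spins and
all higher moments may contribute to the force as much as the masses do.

The theorem also covers compact objects. Suppose that outside two balls
of radius $R$, with centres $x_\pm$ a distance $d$ apart, the metric is
vacuum and $|\partial^i(g-\eta)|\le AR\sum_\pm|x-x_\pm|^{-1-i}$ for
$i\le3$. Suppose also that $m_\pm\ge R/A$. Rescale so that $d=1$, and
take for $K_\pm$ balls of radius $1/4$. Then $\eps\le CAR/d$, and we
obtain $d\le CA^5R$ with a universal constant $C$.

\subsection{An inherited energy condition}
Enlarging $K_\pm$ slightly, we may assume that their boundaries are
smooth and positively curved. Choose $\delta\in(0,1)$ so that their
closed $2\delta$-neighbourhoods still satisfy (\ref{cone}). Extend
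$g|_{\R\times E}$ to a smooth stationary metric $\eta+\gamma$ on $\R^4$
with $\|\gamma\|_{\R^3}\le C\eps$, and let $\theta$ be the source
assigned to it by Lemma \ref{balance}.

This fictitious source obeys no pointwise energy condition. It does,
however, inherit an averaged one from the true interior. Fix $\alpha$ and
write $x=(x^1,b)$, with $x^1=n\cdot x$ and $b\in n^\perp$. Let $P_\pm$ be
the projection of $K_\pm$ to $n^\perp$, and let $\Omega_\pm$ be its
closed $2\delta$-neighbourhood.

\begin{lem}\label{inherit}
If $h\ge0$ is harmonic on $\Omega_+$, then
\[
\int_{K_+}\theta_{\ell\ell}(x)\,h(b)\,dx\ge-C\eps^2\sup h ,
\]
uniformly in $\alpha$. The same holds for $K_-$, $\Omega_-$ and $\lb$.
\end{lem}

The proof uses a fastest causal curve, an idea taken from Penrose, Sorkin
and Woolgar \cite{PSW} and Olum \cite{O}. For the connection between the
null energy condition and time delay in linearized gravity see
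\cite{VBL}.

\medskip
\noindent{\bf Proof:} We drop the subscript on $P$ and $\Omega$. These
are smooth convex domains depending smoothly on $\alpha$, so the elliptic
estimates below are uniform. Choose $L$ with $K_+\subset\{|x^1|<L\}$. Let
$P_\delta$ be the closed $\delta$-neighbourhood of $P$, and put
\[
Z=[-L,L]\times P_\delta,\qquad Q=[-L-1,L+1]\times\Omega .
\]

{\it Step 1: two wave fronts.} Consider a disc
$\{x^1=\pm L,\ t=x^1+\phi(b),\ b\in\Omega\}$ with $\phi=O(\eps)$ in
$C^2$. Its expansion along the null normal close to $\ell$ is
\begin{equation}\label{expansion}
\Delta_b\phi+\Lambda+O(\eps^2),\qquad
\Lambda=\tfrac12\partial_1\gamma_{aa}-\partial_a\gamma_{a\ell},
\end{equation}
where $a$ is summed over the two $b$-directions. The linearized Ricci
tensor gives
\begin{equation}\label{ray}
\partial_1\Lambda+\tfrac12\Delta_b\gamma_{\ell\ell}
=-8\pi\theta_{\ell\ell}+O(\eps^2).
\end{equation}
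Define $\phi_0(b)$, $\phi(x^1,b)$ and $\phi_1(b)$ successively by
\begin{gather*}
\Delta_b\phi_0+\Lambda(-L,\cdot)=-C_0\eps^2,\qquad
\phi_0|_{\partial\Omega}=0,\\
\phi=\phi_0+\tfrac12\int_{-L}^{x^1}\gamma_{\ell\ell}\,dx^1,\\
\Delta_b\phi_1+\Lambda(L,\cdot)=C_0\eps^2,\qquad
\phi_1|_{\partial\Omega}=\phi(L,\cdot).
\end{gather*}
By Schauder estimates these functions are $O(\eps)$ in $C^2$, with
constants independent of $C_0$ as long as $C_0\eps\le1$. So we can fix
$C_0$ to dominate the error in (\ref{expansion}). Then
\[
\Sigma=\{x^1=-L,\ t=-L+\phi_0\}\quad\text{and}\quad
\Sigma_s=\{x^1=L,\ t=L+\phi_1+s\}
\]
have, respectively, negative and positive expansion. By (\ref{ray}), the
function $G=\phi(L,\cdot)-\phi_1$ satisfies
\begin{equation}\label{G}
-\Delta_bG=8\pi\nu+O(\eps^2),\qquad G|_{\partial\Omega}=0,\qquad
\nu(b)=\int_{-L}^L\theta_{\ell\ell}\,dx^1 .
\end{equation}

Put $U=t-x^1-\phi$. Then $U=0$ on $\Sigma$ and $U+G=s$ on $\Sigma_s$.
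Let a causal curve in $\R\times(Q\setminus K_+)$ have $dx/dt=n+v$.
Causality gives $2v^1+|v|^2+\gamma_{\ell\ell}\le C\eps|v|$. Hence
\begin{equation}\label{mono}
\frac{dU}{dt},\ \frac{d(U+G)}{dt}\ \ge\ \tfrac12|v|^2-C\eps|v|
\ \ge\ -C\eps^2 .
\end{equation}

{\it Step 2: the fastest curve.} Let $s_0$ be the infimum of those $s$
for which a future-directed causal curve in $M_Q$ runs from $\Sigma$ to
$\Sigma_s$. For $b\notin P$, the function $U$ changes by $O(\eps^2)$
along the null lift of the segment $[-L,L]\times\{b\}$. Therefore
\begin{equation}\label{upper}
s_0\le G(b)+C\eps^2\qquad\text{for all }b\in\Omega\setminus P .
\end{equation}
For very negative $s$, all of $\Sigma_s$ lies in the past of every point
of $\Sigma$. Since $M$ is causal, $s_0>-\infty$. Since $M$ is globally
hyperbolic, $M_Q$ is closed and the discs are compact, the limit curve
theorem gives a causal curve $\beta$ in $M_Q$ from $\Sigma$ to
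$\Sigma_{s_0}$.

{\it Step 3: $\beta$ meets $\R\times\partial Q$.} Suppose that $\beta$
lies in the interior of $M_Q$. No timelike curve in that interior joins
$\Sigma$ to $\Sigma_{s_0}$, for otherwise $s_0$ could be lowered. Thus
$\beta$ is a null geodesic, normal to both discs, with no focal point of
either between its ends \cite[Theorem 10.51]{ON}. At both ends it follows
the normal close to $\ell$, because the other normal geodesic is nearly
straight and reaches $\R\times\partial Q$.

At an intermediate point $p$ of $\beta$, the null hypersurfaces generated
by the two discs are smooth and tangent. The one generated by
$\Sigma_{s_0}$ cannot enter the future of the one generated by $\Sigma$.
Comparing second derivatives at $p$, the expansion of the former is at
most that of the latter. But by Step 1, the Raychaudhuri equation and the
null energy condition, the former is positive and the latter negative.
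This is a contradiction.

{\it Step 4: $\beta$ does not meet $M_Z$.} Suppose that it does. Take a
maximal arc of $\beta$ outside $M_Z$ which contains a point of
$\R\times\partial Q$. Let $l$ be the Euclidean length of its spatial
trace $x(t)$. Along it the distance $d$ from $Z$ takes values from $0$ to
at least $\delta$. If $\Pi$ is the nearest-point projection onto $Z$,
convexity gives $|\dot x|^2\ge|(\Pi x)^{\cdot}|^2+\dot d^2$.

Let $l'$ be the length of a shortest path on $\partial Z$ between the
projections of the two ends. Then $l'\le C$, and
\[
l\ge(l'^2+\delta^2)^{1/2}\ge l'+c .
\]
The arc takes time at least $(1-C\eps)l$, while the new path can be
traversed causally in time $(1+C\eps)l'$. An end of the arc which is an
end of $\beta$ is moved along its disc, and this changes $t$ by
$O(\eps)$. Substitute the new path, and translate the remainder of
$\beta$ by the flow of $\xi$. We obtain an admissible curve with
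$s\le s_0-c+C\eps<s_0$, which is impossible.

{\it Step 5: conclusion.} Thus $\beta$ lies in $\R\times(Q\setminus Z)$.
By (\ref{upper}) it takes time at most $2L+C\eps$, so it cannot reach
$|x^1|=L+1$. By Step 3 it contains a point with $b\in\partial\Omega$,
where $G=0$. Apply (\ref{mono}) to $U$ before that point, and to $U+G$
after it. The result is $s_0\ge-C\eps^2$. By (\ref{upper}),
$G\ge-C\eps^2$ on $\Omega\setminus P$.

Let $G_0$ solve (\ref{G}) without the error term. Then
$G_0=G+O(\eps^2)$, and $G_0$ is harmonic outside $P$. Compare it, on
$\Omega\setminus P_\delta$, with the harmonic function equal to
$-C\eps^2$ on $\partial P_\delta$ and to zero on $\partial\Omega$. This
shows that its inward normal derivative on $\partial\Omega$ is at least
$-C\eps^2$. Green's formula now gives
\[
8\pi\int_\Omega h\nu=\oint_{\partial\Omega}h\,\partial_{\rm in}G_0
\ge-C\eps^2\sup h .
\]
The argument for $K_-$ and $\lb$ is the same. \qed

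\subsection{Proof of Theorem \ref{strong}}
For fixed $\alpha$, the kernel $\re k$ is a function on
$\Omega_+\times\Omega_-$ which is harmonic in each variable. By the
choice of $\delta$ it is at least some $c_0>0$, independent of $\alpha$.
Put
\[
H(b)=\int_{K_-}\theta_{\lb\lb}(y)\re k\,dy .
\]
This is harmonic on $\Omega_+$ and of size $O(\eps)$. Apply Lemma
\ref{inherit} on $\Omega_-$ to $\re k-c_0$. With Lemma \ref{balance},
this gives $H\ge c_0m_--C\eps^2$.

Now apply Lemma \ref{inherit} on $\Omega_+$ to
$h=H-c_0m_-+C\eps^2$. Since $|m_\pm|\le C\eps$,
\[
\int_{K_+}\theta_{\ell\ell}H\ge
(c_0m_--C\eps^2)\int_{K_+}\theta_{\ell\ell}-C\eps^3
\ge c_0m_+m_--C\eps^3 .
\]
Averaging over $\alpha$ and using (\ref{rays}), we get
$F\ge c_0m_+m_--C\eps^3$. On the other hand $|F|\le C\eps^3$ by
(\ref{small}). \qed

\section{Like spins at close range}

We now show that the cone in Theorem \ref{weak} cannot be replaced by a
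plane, even under mirror symmetry, and that the threshold $\lambda=1$ is
optimal.

\begin{thm}\label{exist}
Let $\lambda>1$ and an integer $k\ge3$ be given. There are two disjoint
coaxial solid cylinders $K_\pm$, mirror images in the plane
$S=\{z=0\}$, and constants $C,c>0$, with the following property. For
every small $\eps>0$ there is a stationary, axisymmetric $C^k$ metric $g$
on $\R^4$ with $\|g-\eta\|_{\R^3}\le C\eps$ such that
\begin{itemize}
\item[(i)] the energy-momentum tensor has support $K_+\cup K_-$, and it
obeys the dominant energy condition, the strong energy condition and
{\rm(\ref{komar})};
\item[(ii)] the map $z\to-z$ is an isometry preserving $\xi$, so that $S$
is a totally geodesic surface of the orbit space, lying in vacuum;
\item[(iii)] the two bodies have equal Komar masses and equal Komar
angular momenta, all at least $c\eps$.
\end{itemize}
\end{thm}

The proof occupies the next two subsections.

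\subsection{The linearized example}
Each body consists of a membrane under tension, a fast ring whose
centrifugal force keeps the membrane taut, and some ballast at rest. A
ring around a tense membrane also appears in the source found for the
Kerr metric in \cite{DL}, but there the weak energy condition fails.

Let $r,\varphi$ be polar coordinates in the $x_\perp$-plane. Choose a
smooth function $\psi\not\equiv0$ supported in $[1,2]$, with
$0\le\psi\le1$. For a small $d>0$ put
\[
\zeta=\frac{1-r^2}{d},\qquad \rho=\frac{\psi(\zeta)}{d},\qquad
\tau=\frac12\int_0^\zeta\psi .
\]
Then $0\le\tau\le\frac12$ and $\tau'(r)=-r\rho$. Both $\rho$ and $\tau$
vanish for $r^2\ge1-d$.

Let $A(r)$ be smooth on the plane, non-increasing, positive for $r<1$ and
zero for $r\ge1$. Let $\chi(z)$ be smooth and even, positive for
$a<|z|<2a$ and zero elsewhere, monotone near the ends of these intervals,
and such that $\int_0^\infty\chi=1$. Put $w=A\chi$, and let $K_\pm$ be
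the two components of its support. With $V=\partial_t+\partial_\varphi$
and $\eta_\parallel={\rm diag}(-1,1,1,0)$, define for $s\ge0$
\begin{equation}\label{model}
\theta_s=\chi\bigl[\rho\,V\otimes V-\tau\,\eta_\parallel
+\tau(1-\psi)\,\partial_t\otimes\partial_t\bigr]
+s\,w\,\partial_t\otimes\partial_t .
\end{equation}
This tensor is exactly conserved in Minkowski space, because
$\tau'=-r\rho$. It also satisfies $|\theta_s|\le C(1+s)w$.

{\it Energy conditions.} Each term of (\ref{model}) obeys the dominant
energy condition, since $V$ is timelike for $r<1$. For a unit timelike
vector $u$, dust of rest density $\varrho$ contributes at least
$\varrho/2$ to $\bar\theta(u,u)$, while the membrane contributes
$\chi\tau(u_z^2-\frac12)$. The two dust terms in the bracket have total
rest density
\[
\zeta\psi+\tau(1-\psi)\ge\tau .
\]
So $\theta_0$ obeys the strong energy condition. Next,
\begin{equation}\label{mu}
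\mu=\chi\rho\,(1+r^2-d\,\tau)+sw,\qquad |j|=\chi\rho\,r .
\end{equation}
On the support of $\rho$ we have $1-2d\le r^2\le1-d$. Hence
$\mu-sw\ge2r|j|\ge0$, and
\begin{equation}\label{lam}
2|j|\le\lambda(\mu-sw)\qquad\text{as soon as }\ 1-2d\ge\lambda^{-2}.
\end{equation}

{\it The force.} Let $F(s)$ be the force (\ref{force}) for $\theta_s$. It
is given exactly by (\ref{ampere}). The function $X_z/|X|^3$ is $2\pi$
times the Poisson kernel of the half-space, and $2a\le X_z\le4a$.
Therefore, as $a\to0$, $F(0)$ tends to $2\pi I$, where
\[
I=\int_{\R^2}\rho^2\,\bigl[(1-r)^2-d\,\tau\bigr]
\bigl[(1+r)^2-d\,\tau\bigr]\,d^2x .
\]
On the support of $\rho$ we have $0\le1-r\le2d$, and the area between
$\zeta$ and $\zeta+\Delta\zeta$ is $\pi d\,\Delta\zeta$. Thus
\begin{equation}\label{negative}
I=-4\pi\int_1^2\psi^2\tau\,d\zeta+O(d).
\end{equation}
We fix $d$ so small that $I<0$ and (\ref{lam}) holds, and then $a$ so
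small that $F(0)<0$. Without the ballast $sw$, the discs repel.

Now $F(s)$ is a quadratic polynomial with positive leading coefficient.
Hence there is an $s_0>0$ with
\begin{equation}\label{root}
F(s_0)=0,\qquad F'(s_0)\ne0 .
\end{equation}

Since $\mu\ge0$, the repulsion comes entirely from the spin-spin term
$-4j\cdot j$ in (\ref{ampere}). For a nearly null ring this term almost
cancels the attraction, as it does for parallel light beams \cite{TEP},
and the tension then lowers $\mu$ enough to tip the balance. Reversing
one of the spins makes both terms attractive, in agreement with
\cite{BGS}.

\subsection{The full equations}
We use harmonic coordinates and the implicit function theorem, as is done
for elastic bodies in \cite{ABS,AS}. The extra difficulty is to keep the
energy conditions up to the edges of the bodies. For this the correction
to the stress must be bounded pointwise by a small multiple of $w$.

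All tensors below are time-independent and invariant under rotations
about the $z$-axis, under $z\to-z$, and under
$(t,\varphi)\to(-t,-\varphi)$. This is true of $\theta_s$. An invariant
vector has only $r$- and $z$-components.

Let $\mathcal X$ be the space of invariant symmetric tensors in the
weighted H\"older space $C^{k+2,1/2}_{-3/4}(\R^3)$, the subscript being
the rate of decay. We use the standard fact that
\begin{equation}\label{iso}
\Delta:C^{i+2,1/2}_{-3/4}(\R^3)\to C^{i,1/2}_{-11/4}(\R^3)
\end{equation}
is an isomorphism for every $i\ge0$ (see \cite[\S9]{LP}). Let
$\mathcal Y$ and $\mathcal V$ be the Banach spaces of invariant symmetric
spatial tensors, and of invariant vectors, which are supported in
$K_+\cup K_-$ and have finite norm
$\|\cdot\|_{C^{k,1/2}}+\sup(|\cdot|/w)$.

\begin{lem}\label{div}
There is a bounded linear map $B:\mathcal V\to\mathcal Y$ such that
$\partial_j(Bf)^{ij}=f^i$ whenever $\int_{K_+}f^z=0$.
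\end{lem}

\noindent{\bf Proof:} We work in $z>0$ and extend by reflection. Choose
smooth functions $\chi_0(z)$ and $A_0(r)$, of unit integral on the line
and on the plane respectively, compactly supported in $(a,2a)$ and in
$\{r<1\}$. Put
\[
p=\int_0^\infty f^z\,dz,\qquad p_0=p-A_0\int_{\R^2}p,\qquad
q=x_\perp\int_0^1p_0(\varsigma x_\perp)\,\varsigma\,d\varsigma .
\]
The radial field $q$ has divergence $p_0$. Since $p_0$ has zero integral,
$rq^r=-\int_r^\infty p_0\,r\,dr$. With $I,J$ denoting horizontal indices,
define $\sigma=Bf$ by
\begin{gather*}
\sigma^{zz}=\int_0^z(f^z-\chi_0p)\,dz=-\int_z^\infty(f^z-\chi_0p)\,dz,\\
\sigma^{zI}=\chi_0q^I,\qquad
\sigma^{IJ}=-\delta^{IJ}\int_r^\infty(f^r-\chi_0'q^r)\,dr .
\end{gather*}
Direct differentiation gives
${\rm div}\,\sigma=f-\chi_0A_0\bigl(\int_{K_+}f^z\bigr)\partial_z$.

These operations are bounded in $C^{k,1/2}$. At the axis this follows
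from the formula for $q$, and from the identity
$\int_0^rf^r\,dr=\int_0^1x_\perp\cdot f(\varsigma x_\perp,z)\,d\varsigma$
and its analogue for $q$. Finally, monotonicity gives
$\int_r^\infty A\le A(r)$ and
$\min(\int_0^z\chi,\int_z^\infty\chi)\le C\chi(z)$. Also $|A_0|\le CA$
and $|\chi_0|+|\chi_0'|\le C\chi$. So $|f|\le w$ implies
$|\sigma|\le Cw$. \qed

\medskip
For $(\gamma,\sigma,s)\in\mathcal X\times\mathcal Y\times\R$ and small
$\eps$, set
\[
g=\eta+\eps\gamma,\qquad
\sqrt{-g}\,T^{\mu\nu}=\eps(\theta_s+\sigma)^{\mu\nu},\qquad
f^\mu=-\eps^{-1}\Gamma^\mu_{\alpha\beta}(\theta_s+\sigma)^{\alpha\beta},
\]
where $\Gamma$ is the connection of $g$. Then $f\in\mathcal V$, and in
particular $f^0=0$. The conservation law $\nabla_\nu T^{\mu\nu}=0$ is
therefore equivalent to ${\rm div}\,\sigma=\eps f$.

Let $H^\mu=g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}$. The reduced Ricci
tensor $R_{\mu\nu}-\nabla_{(\mu}H_{\nu)}$ equals
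$-\frac12g^{ij}\partial_i\partial_jg_{\mu\nu}$ plus terms quadratic in
$\partial g$. We solve the system
\begin{subequations}\label{system}
\begin{align}
\eps^{-1}\bigl[R_{\mu\nu}-\nabla_{(\mu}H_{\nu)}
-8\pi(T_{\mu\nu}-\tfrac12g_{\mu\nu}T^\rho{}_\rho)\bigr]&=0,\label{sa}\\
\sigma-\eps Bf&=0,\label{sb}\\
\int_{K_+}f^z&=0.\label{sc}
\end{align}
\end{subequations}
The left-hand sides are smooth functions of $(\gamma,\sigma,s,\eps)$,
also at $\eps=0$. They take values in the invariant part of
$C^{k,1/2}_{-11/4}$, in $\mathcal Y$ and in $\R$.

At $\eps=0$, equation (\ref{sb}) says that $\sigma=0$, and (\ref{sa})
then says that $\gamma=4\mathcal N\bar\theta_s$. Since $\theta_s$ is
conserved, the left-hand side of (\ref{sc}) becomes
\[
\frac12\int_{K_+}\theta_s^{\mu\nu}\partial_z\gamma_{\mu\nu}=-F(s),
\]
as in the proof of Lemma \ref{balance}. So $s=s_0$ gives a solution.

The linearization at this solution is invertible. One solves first for
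the variation of $\sigma$, then eliminates that of $\gamma$ by
(\ref{iso}), and is left with multiplication by $-F'(s_0)\ne0$. The
implicit function theorem gives a solution of (\ref{system}) for all
small $\eps$, with
\begin{equation}\label{close}
\gamma=O(1),\qquad s=s_0+O(\eps),\qquad |\sigma|\le C\eps w .
\end{equation}

By (\ref{sb}), (\ref{sc}) and Lemma \ref{div}, $T$ is conserved. The
Bianchi identity applied to (\ref{sa}) then gives
\[
\nabla^\mu\nabla_\mu H_\nu+R_\nu{}^\mu H_\mu=0 .
\]
On time-independent fields this operator differs from the isomorphism
(\ref{iso}), with $i=0$, by $O(\eps)$ in norm. Hence $H=0$, and $g$
solves the full Einstein equations with source $T$.

Equation (\ref{sa}) shows that $\Delta\gamma$ is bounded in
$C^{k,1/2}_{-7/2}$, and in particular is integrable. Thus
$\gamma=O(|x|^{-1})$, and Schauder estimates give
$\|g-\eta\|_{\R^3}\le C\eps$.

It remains to check (i). Let $u,v$ be future causal vectors of Euclidean
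length one. The ballast $s_0w\,\partial_t\otimes\partial_t$ contributes
at least $cw$ to $\theta_{s_0}(u,v)$, to $\bar\theta_{s_0}(u,u)$ and to
$\lambda\mu-2|j|$. We saw above that $\theta_0$ contributes a
non-negative amount to each.

By (\ref{close}) and the bound $|\theta_{s_0}|\le Cw$, passing from
$(\eta,\theta_{s_0})$ to $(g,T/\eps)$ changes these three quantities by
$O(\eps w)$. Here we use that every $g$-causal vector of Euclidean length
one is within $O(\eps)$ of an $\eta$-causal one. So all three
inequalities hold strictly where $w>0$, and $T=0$ elsewhere. This proves
(i).

Statement (ii) holds by construction. The reflection makes the two masses
equal, and also the two angular momenta. Up to $O(\eps^2)$ they are
$\eps\int_{K_+}\mu$ and $\eps\int_{K_+}r|j|$, evaluated for
$\theta_{s_0}$. Both are positive by (\ref{mu}). This proves (iii) and
completes the proof of Theorem \ref{exist}. \qed

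\section{Conclusion}

The theorem of \cite{BGS} rules out equilibrium for mirror images with
opposite spins. We have shown that, when the exterior field is weak,
neither the mirror nor the orientation of the spins matters once the
bodies satisfy the cone condition. The main step was to write the force
as a pairing of null energies with a harmonic kernel. The sign of such
pairings can be read off from the exterior field, however strong gravity
is inside the bodies.

At closer range the statement for like spins is false, and the standard
energy conditions do not rescue it. For weak fields the dividing line is
the causal character of the Komar current. Bodies separated by a plane
cannot balance if (\ref{komar}) holds with some $\lambda<1$, and for
every $\lambda>1$ there are bodies which do.

We do not know whether $45^\circ$ is the best angle in (\ref{cone}), nor
whether a timelike Komar current prevents the balance of like spins when
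the field between the bodies is strong. We make no claim about the
stability of the discs.

\end{document}
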